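\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\hK}{\widehat K}
\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title[Fluctuations of non-Gaussian complex zeroes]{Fluctuations of the zeroes of random analytic functions with non-Gaussian coefficients}
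\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a central limit theorem, with exact variance asymptotics, for the complex zeroes of random analytic functions whose coefficients are independent copies of an arbitrary centred random variable with a finite fourth moment. For the series $\sum\xi_jz^j/\sqrt{j!}$ we obtain both of the scaling limits known in the Gaussian case: that of the increment of the argument along curves, and that of smooth linear statistics. The variance of the number of zeroes in a large disc about the origin is of the order of the perimeter if and only if the fourth moment is finite. We also show that the number of zeroes in the unit disc is asymptotically normal for random Littlewood polynomials, and more generally for polynomials with a log-concave variance profile.
\end{abstract}

\maketitle

Let $\xi$ be a complex random variable with $\E\xi=0$ and $\E|\xi|^2=1$, let $(\xi_j)_{j\ge0}$ be independent copies of it, and consider the random entire function
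\begin{equation}\label{eq:weyl}
  f(z)=\sum_{j=0}^\infty\xi_j\frac{z^j}{\sqrt{j!}}.
\end{equation}
For standard complex Gaussian $\xi$ this is the Gaussian entire function, whose zeroes have two different Gaussian scaling limits. Smooth linear statistics on the scale $R$ have variance of order $R^{-2}$ (Sodin and Tsirelson \cite{ST}, see also \cite{FH,NS}). The increment of the argument along a curve, and in particular the number of zeroes in a domain, has variance of order $R$ (Buckley and Sodin \cite{BS}). Both theorems were proved by means of the Wiener chaos expansion.

Our aim is to find out how much of this picture depends on the Gaussian distribution. The global distribution of the zeroes \cite{KZ} and their local correlations \cite{TV,NV} are known to be universal, and the number of zeroes in a disc is known to concentrate for random signs \cite{NNS}. These results do not reach the scale of the fluctuations, which are very small. For example, a smooth statistic is a sum of about $R^2$ terms whose standard deviation is about $1/R$. We determine both scaling limits for every $\xi$ with a finite fourth moment, discrete distributions included. They depend on $\xi$ only through
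\begin{equation*}
  p=\E\xi^2\qquad\text{and}\qquad\kappa=\E|\xi|^4-2-|p|^2.
\end{equation*}

We first recall some notions from \cite{BS}.

\begin{defn}
A \emph{curve} is compact, simple, oriented, regular and $\mathcal C^1$-smooth, and $\hat n$ denotes its right-hand unit normal. A \emph{chain} is a finite formal combination of curves with real coefficients. The \emph{signed length} is the inner product on chains given on curves by
\[
  \cL(\Gamma_1,\Gamma_2)=\int_{\Gamma_1\cap\Gamma_2}\langle\hat n_1,\hat n_2\rangle\,d\mathcal H^1 .
\]
We write $\Delta_R(\Gamma)$ for the increment of the argument of $f(Rz)$ along $\Gamma$, extended to chains by linearity.
\end{defn}

A zero may now lie on a curve with positive probability. We then push it infinitesimally off the curve, and it will not matter in which direction. Two further objects appear in the non-Gaussian theory.

\begin{defn}
The chain $\Gamma^*$ is the reflection of $\Gamma$ in the real axis, with the orientation reversed. If $C_\rho$ is the positively oriented circle $|z|=\rho$, then
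\[
  \cL^\circ(\Gamma)=\sum_{\rho>0}\frac{\cL(\Gamma,C_\rho)^2}{2\pi\rho}.
\]
\end{defn}

The circles $C_\rho$ are mutually orthogonal, so $\cL^\circ(\Gamma)$ is the squared norm of the projection of $\Gamma$ onto their closed span. We write $\Li_s(x)=\sum_{\alpha\ge1}x^\alpha/\alpha^s$.

\begin{thm}\label{thm:chain}
Let $f$ be given by \eqref{eq:weyl} with $\E|\xi|^4<\infty$, and let $\Gamma$ be a chain. If $p\ne0$, assume that its curves are nowhere tangent to the real axis. Then $\var\Delta_R(\Gamma)=(\cV(\Gamma)+o(1))R$ as $R\to\infty$, where
\[
  \cV(\Gamma)=\frac{\sqrt\pi}2\Big(\zeta\big(\tfrac32\big)\cL(\Gamma,\Gamma)+\Li_{3/2}(|p|^2)\cL(\Gamma,\Gamma^*)+\kappa\,\cL^\circ(\Gamma)\Big),
\]
and
\[
  \frac1{\sqrt R}\Big(\Delta_R(\Gamma)-R^2\im\int_\Gamma\bar z\,dz\Big)
\]
converges in distribution to the centred Gaussian law with variance $\cV(\Gamma)$.
\end{thm}

Some comments are in order.
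\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The fourth cumulant is felt only by chains that run along circles centred at the origin. For all other chains, and $p=0$, the limit is exactly that of \cite{BS}.
\item The number $N(R)$ of zeroes in $\{|z|<R\}$ satisfies
\[
  \var N(R)\sim\frac{\zeta(3/2)+\Li_{3/2}(|p|^2)+\kappa}{4\sqrt\pi}\,R .
\]
The numerator is $\zeta(3/2)-1$ for Steinhaus coefficients and $2\zeta(3/2)-2$ for random signs.
\item We have $\kappa\ge-1-|p|^2$, and $\Gamma\mapsto\Gamma^*$ is an isometric involution that fixes each $C_\rho$. It follows that $\cV(\Gamma)>0$ for every non-zero chain, unless $|p|=1$ and $\Gamma^*=-\Gamma$.
\end{enumerate}

The second scaling limit has the same structure. For a test function $h$, let $N_R(h)$ be the sum of $h(z/R)$ over the zeroes of $f$. Put $h^*(z)=h(\bar z)$ and let $h^\circ$ be the average of $h$ over rotations about the origin.

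\begin{thm}\label{thm:smooth}
Let $f$ be given by \eqref{eq:weyl} with $\E|\xi|^4<\infty$, and let $h$ be a real, compactly supported $\mathcal C^2$-function. Then the variance of $R\,(N_R(h)-\E N_R(h))$ tends to
\[
  \frac1{16\pi}\Big(\zeta(3)\|\Delta h\|_{L^2}^2+\Li_3(|p|^2)\langle\Delta h,\Delta h^*\rangle_{L^2}+\kappa\|\Delta h^\circ\|_{L^2}^2\Big),
\]
and this random variable converges in distribution to the centred Gaussian law with that variance.
\end{thm}

The moment assumption cannot be weakened.

\begin{thm}\label{thm:sharp}
Let $f$ be given by \eqref{eq:weyl}. Then $\var N(R)=O(R)$ as $R\to\infty$ if and only if $\E|\xi|^4<\infty$.
\end{thm}

The method is not tied to the series \eqref{eq:weyl}. Let $a_0,\dots,a_d$ be positive numbers, which may depend on $d$, with $a_j^2\ge a_{j-1}a_{j+1}$ and $\sum a_j^2=1$. Let $\fm$ and $\sigma^2$ be the mean and the variance of the probability distribution $(a_j^2)$. Let $(q_{\alpha,k})_k$ be its $\alpha$-fold convolution, and put
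\[
  v_\alpha=\sum_k(k-\alpha\fm)^2q_{\alpha,k}^2 .
\]

\begin{thm}\label{thm:poly}
Suppose that $\E|\xi|^4<\infty$, and that $d\to\infty$ with $\sigma\ge d^{\,c}$ for some fixed $c>0$. Let $N$ be the number of zeroes of $\sum_{j=0}^d\xi_ja_jz^j$ in the unit disc (with $N=0$ for the zero polynomial). Then
\[
  \var N=(\E|\xi|^4-1)\,v_1+\sum_{\alpha\ge2}\frac{1+|p|^{2\alpha}}{\alpha^2}\,v_\alpha+o(\sigma).
\]
This is of order $\sigma$, and $(N-\fm)/\sqrt{\var N}$ converges in distribution to the standard Gaussian law.
\end{thm}

This covers the Kac polynomials in the unit disc and, after a dilation, the elliptic polynomials in any fixed disc about the origin. In particular, \emph{the number of zeroes of a random Littlewood polynomial $\sum\pm z^j$ in the unit disc is asymptotically normal.} For these polynomials Yakir \cite{Yak} proved the law of large numbers. Kawada \cite{Kaw} recently found the asymptotic variance for Kac polynomials, both for random signs and for symmetric real coefficients with a bounded density and all moments. He proved asymptotic normality for Gaussian coefficients. The variance for Gaussian Taylor series was studied in \cite{KN}.

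Corrections by the fourth cumulant are also known for real zeroes of trigonometric polynomials \cite{BCP,DNN} and for linear statistics of non-Hermitian random matrices \cite{CES}. A central limit theorem for the real zeroes of Weyl polynomials with subgaussian coefficients is proved in \cite{AN}.

Theorems \ref{thm:chain}, \ref{thm:smooth} and \ref{thm:poly} follow from one general result. It assumes no symmetry and no pointwise decay of the covariance, and the basis need not consist of monomials.

\begin{defn}\label{def:system}
A \emph{system of size $n$} consists of a disjoint union $\cX$ of at most $n$ copies of the disc $\{|z|<4\}$, called \emph{cells}, and a sequence $(e_j)$ of holomorphic functions on $\cX$. The \emph{core} of a cell is the disc $\{|z|\le1\}$. We put
\[
  f=\sum_j\xi_je_j,\qquad K(x,y)=\sum_je_j(x)\overline{e_j(y)},\qquad P(x,y)=p\sum_je_j(x)e_j(y).
\]
For cells $I$ and $J$, we let $k_{IJ}$ and $p_{IJ}$ be the maxima of $|K|$ and $|P|$ over $x\in I$, $y\in J$ with $|x|,|y|\le3$. We normalise by setting $\ph_j(x)=e_j(x)/\sqrt{K(x,x)}$ and
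\[
  F=\sum_j\xi_j\ph_j,\qquad\hK(x,y)=\E[F(x)\overline{F(y)}],\qquad\hP(x,y)=\E[F(x)F(y)].
\]
\end{defn}

Fix a constant $A$. We consider linear functionals $\Lambda=\sum_I\Lambda_I$ of two kinds.
\begin{itemize}
\item In the \emph{curve case}, $\Lambda_I(g)=w_I\int_{\gamma_I}\partial_{\hat n}g\,|dz|$. Here $w_I\in[-A,A]$, and $\gamma_I$ is a curve in the core of $I$, of length at least $1/A$, which is the graph of a $1$-Lipschitz function in some orthonormal coordinates. We put $\delta=n^{-1/2}$.
\item In the \emph{area case}, $\Lambda_I(g)$ is the integral of $w_Ig$ over the core of $I$, where $w_I$ is a measurable function with values in $[-A,A]$. We put $\delta=n^{-1/4}$.
\end{itemize}
The observable is $X=\sum_IY_I$, where $Y_I=\Lambda_I(\log|F|)$. Recall that the flux of $\log|f|$ through a curve is the increment of the argument of $f$ along it. We make two conventions. If a zero $z_i$ lies on $\gamma_I$, then the flux of $\log|z-z_i|$ may be given any value in $[-2\pi,2\pi]$. Secondly, we set $Y_I=0$ off the event $\Omega_I$ that $|f|\ge\exp(-\log^5n)$ somewhere on the core of $I$. This event will have overwhelming probability.

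\begin{thm}\label{thm:main}
Suppose that $\E|\xi|^4<\infty$. Consider a sequence of systems of size $n\to\infty$ satisfying the following conditions.
\begin{enumerate}
\item[(A)] $\int_\cX|\sum_jb_je_j|^2\le A\sum_j|b_j|^2$ for all $(b_j)\in\ell^2$.
\item[(B)] $|e_j|\le A\delta$ on $\cX$ for every $j$.
\item[(C)] $\sum_j|\sum_{l<k}b_le_j^{(l)}(x)|^2\ge e^{-Ak^2}\sum_{l<k}|b_l|^2$ for every $x$ in a core, every $1\le k\le\log^2n$, and all $b_0,\dots,b_{k-1}\in\C$.
\item[(D)] $\sum_{I,J}k_{IJ}p_{IJ}$ is $o(\sqrt n)$ in the curve case, and $O(\sqrt n)$ in the area case.
\end{enumerate}
Put $Q_\alpha=(\Lambda\otimes\Lambda)|\hK|^{2\alpha}$, $Q'_\alpha=(\Lambda\otimes\Lambda)|\hP|^{2\alpha}$ and $\lambda_j=\Lambda(|\ph_j|^2)$. Then
\begin{equation}\label{eq:var}
  \var X=\sum_{\alpha\ge1}\frac{Q_\alpha+Q_\alpha'}{4\alpha^2}+\frac\kappa4\sum_j\lambda_j^2+o(n)=O(n),
\end{equation}
and for every real $s$
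\begin{equation}\label{eq:clt}
  \E\exp\Big(is\frac{X-\E X}{\sqrt n}\Big)=\exp\Big(-\frac{s^2\var X}{2n}\Big)+o(1).
\end{equation}
In the curve case, moreover, $\E X=o(\sqrt n)$.
\end{thm}

Let us describe the proof. We write $\log|F|$ as a superposition of the waves $e^{i\langle u,F\rangle}$. For $|u|\le c/\delta$ we expand the two-point characteristic function to fourth order, and sum the slowly decaying terms by Bessel's inequality (A). Higher frequencies are the main difficulty. If $\xi$ is discrete, the characteristic function can be large there. The usual anti-concentration estimates, which stop at the scale $\delta$, leave an error of the same order as the variance itself. For trigonometric polynomials this is customarily overcome by Diophantine conditions on the points \cite{KS,DNN,Kaw}. Our replacement is Lemma~\ref{lem:cramer}, which uses no arithmetic. It rests on the observation that a large value of the characteristic function at a high frequency is destroyed by a very small motion of the point, whatever the basis is. Once the logarithm has been smoothed, asymptotic normality follows from a variant of Chatterjee's resampling method \cite{Cha}.

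As for notation, $a\lesssim b$ means that $a\le Cb$. The constants $C$ and $c$ may depend on $A$, on the law of $\xi$ and on any parameter shown in a subscript. We identify $\C$ with $\R^2$ and write $\langle u,a\rangle=\re(\bar ua)$. The letter $\mu$ denotes the signed measure $w_I|dz|$ on the curves $\gamma_I$, or the measure with density $w_I$ on the cores. Thus $|\mu|(I)\lesssim1$. In Sections \ref{sec:prelim}--\ref{sec:normal} we work in the setting of Theorem~\ref{thm:main}, with $n$ large.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Consequences of Bessel's inequality}
Let $\beta_{jI}$ be the maximum of $|e_j|$ over $\{|z|\le3\}\subset I$, and put
\[
  r_{IJ}=k_{IJ}+p_{IJ},\qquad s_{IJ}=\sum_j\beta_{jI}^2\beta_{jJ}^2 .
\]
By (A) and the mean value inequality, $\sum_I\max_{|z|\le7/2}|\sum_jb_je_j|^2\lesssim\sum_j|b_j|^2$. In particular $K(x,x)\lesssim1$ for $|x|\le7/2$. We apply this inequality to $e_j$, to $K(\cdot,x)$ and to $P(\cdot,x)$, and use the mean value inequality in $x$. This gives
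\begin{equation}\label{eq:sums}
  \sum_j\beta_{jI}^2\lesssim1,\qquad\sum_I\beta_{jI}^2\lesssim1,\qquad\sum_Jr_{IJ}^2\lesssim1,\qquad\sum_Js_{IJ}\lesssim1 .
\end{equation}
By (B) we also have $\beta_{jI}\lesssim\delta$ and $s_{IJ}\lesssim\delta^2$. By (C), $K(x,x)\gtrsim1$ on the cores. Cauchy's estimates therefore give $|\ph_j|+|\nabla\ph_j|\lesssim\beta_{jI}$ on the core of $I$, as well as the mutually dual bounds
\begin{equation}\label{eq:bessel}
  \int\Big|\sum_jb_j\ph_j\Big|^2d|\mu|\lesssim\sum_j|b_j|^2,\qquad\sum_j\Big|\int b\,\ph_j\,d\mu\Big|^2\lesssim\int|b|^2d|\mu| .
\end{equation}
These also hold with $\ph_j$ replaced by its first partial derivatives.

Let $f[x,x']$ denote the divided difference. Condition (C) with $k=2$ and Cauchy's estimates show that, for $x,x'$ in one core with $|x-x'|\le c$,
\begin{equation}\label{eq:nondeg}
  \E\big|b_0f(x')+b_1f[x,x']\big|^2\gtrsim|b_0|^2+|b_1|^2 .
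\end{equation}

\begin{lemma}\label{lem:Q}
Assume only {\rm(A)} and {\rm(C)}. Then $|Q_\alpha'|\le Q_\alpha\lesssim\sqrt\alpha\,n$ and $\sum_j\lambda_j^2\lesssim n$. Discarding $n'$ cells changes the two sums in \eqref{eq:var} by $O(\sqrt{nn'})$.
\end{lemma}

\begin{proof}
Since $|\lambda_j|\lesssim\sum_I\beta_{jI}^2$, the bound for $\sum\lambda_j^2$ follows from \eqref{eq:sums}. Let $\Pi(x)$ be the matrix $(\ph_j(x)\overline{\ph_k(x)})_{j,k}$ and let $\Pi_\alpha=\Lambda(\Pi^{\otimes\alpha})$. In terms of the Hilbert--Schmidt inner product, $Q_\alpha=\|\Pi_\alpha\|^2$ and $Q'_\alpha=|p|^{2\alpha}\langle\Pi_\alpha,\overline{\Pi_\alpha}\rangle$. By Cauchy--Schwarz, it remains only to bound $Q_\alpha$. In the area case $Q_\alpha\lesssim\sum k_{IJ}^2\lesssim n$.

In the curve case put $D=1-|\hK(x,y)|^2=\frac12\|\Pi(x)-\Pi(y)\|^2$. The first derivatives of $D$ are $O(\sqrt D)$, and its first and second derivatives are $O(k_{IJ}^2)$. Treating $D\ge\frac12$ and $D<\frac12$ separately, we get
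\[
  \big|\nabla_x\nabla_y(1-D)^\alpha\big|\lesssim k_{IJ}^2\,\alpha\,e^{-\alpha D/2}.
\]
By \eqref{eq:nondeg}, $\|\Pi(y)-\Pi(y')\|\gtrsim|y-y'|$ when $|y-y'|\le c$. Split $\gamma_J$ into $O(1)$ pieces of diameter at most $c$. If $y_*$ minimises $D(x,\cdot)$ on a piece, then $D(x,y)\gtrsim|y-y_*|^2$ on that piece, by the triangle inequality. So the integral over $\gamma_J$ is $O(k_{IJ}^2\sqrt\alpha)$, and we sum using \eqref{eq:sums}.
\end{proof}

\subsection{Logarithmic integrability}
Let $\Phi(t)=\E e^{i\langle t,\xi\rangle}$, and let $\xi'$ be an independent copy of $\xi$. Following Hal\'asz \cite{Hal}, for $t=(t_j)\in\ell^2$ we consider
\[
  H(t)=\sum_j\big(1-|\Phi(t_j)|^2\big)=\frac12\sum_j\E\big|1-e^{i\langle t_j,\xi-\xi'\rangle}\big|^2 .
\]
The function $\sqrt H$ is even and subadditive. Also $\sqrt{H(t)}\le\|t\|_2$ and $\prod_j|\Phi(t_j)|\le e^{-H(t)/2}$. Fix $c_1>0$ so small that $|\Phi(t)-1|\le\frac12$ for $|t|\le c_1$, and
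\begin{equation}\label{eq:Hlow}
  H(t)\ge\frac12\sum_j\E\langle t_j,\xi\rangle^2\qquad\text{whenever }\|t\|_\infty\le c_1 .
\end{equation}
This is possible by Taylor's formula. If the covariance of $\xi$ is singular, we apply that formula on the line carrying $\xi$.

\begin{lemma}\label{lem:log}
Assume only {\rm(A)}, {\rm(C)} and two moments of $\xi$. Then $\Pro(\Omega_I^c)\lesssim e^{-c\log^2n}$. There is a random variable $L_I\ge1$, with $\E[L_I^q;\Omega_I]\lesssim_q1$ for every $q\ge1$, such that on $\Omega_I$
\begin{equation}\label{eq:factor}
  f(z)=e^{\ell(z)}\prod_{i=1}^N(z-z_i),\qquad|z_i|\le2,\qquad N+|\re\ell|+|\ell'|\lesssim L_I
\end{equation}
on the core of $I$. Consequently, on $\Omega_I$, we have $|Y_I|\lesssim L_I$, and the norm of $\log|F|$ in $L^q$ of the core is $\lesssim_qL_I$. If {\rm(C)} holds for all $k$, then the same is true with $\Omega_I$ replaced by an event of probability one.
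\end{lemma}

\begin{proof}
We start with a small ball estimate of the type proved in \cite{RV}. Let $\Sigma$ be the Hermitian covariance matrix of the vector $(f^{(l)}(0))_{l<k}$. Multiplying this vector by $\Sigma^{-1/2}$ gives $S=\sum_j\xi_jb_j$, where $b_j\in\C^k$ and $\sum_jb_jb_j^*$ is the identity. Let $Z$ be a standard Gaussian vector in $\C^k$ and put $t_j=b_j^*Z$. Then
\[
  \E e^{-|S|^2/4}=\E\prod_j\Phi(t_j)\le\E e^{-H(t)/2}.
\]
Each $t_j$ is a circular Gaussian variable with variance $|b_j|^2\le1$. Applying \eqref{eq:Hlow} to one coordinate at a time, we get $\E H(t)\gtrsim\sum|b_j|^2=k$. Since $\sqrt{H(t)}$ is a $1$-Lipschitz function of $Z$, Gaussian concentration yields $\Pro(|S|\le1)\lesssim e^{-ck}$.

Let $M_\rho=\max_{|z|\le\rho}|f|$. By (C) and Cauchy's estimates, $\Pro(M_1\le e^{-Ck^2})\lesssim e^{-ck}$ for each $k$ allowed in (C). Also $\E M_3^2\lesssim1$. This gives all the probabilistic assertions, with $L_I=1+|\log M_1|+|\log M_3|$.

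Let $z_1,\dots,z_N$ be the zeroes in $\{|z|\le2\}$. Dividing by their Blaschke factors for the disc $\{|z|<3\}$ gives $M_1\le(9/11)^NM_3$, so $N\lesssim L_I$. By the maximum principle $\re\ell\le\log M_3$ for $|z|<2$, while $\re\ell\ge\log M_1-N\log3$ at some point of the core. Harnack's inequality now gives \eqref{eq:factor}. Finally, from any point off the graph $\gamma_I$ there is a ray that misses it. So $\arg(z-z_i)$ changes by at most $2\pi$ along $\gamma_I$.
\end{proof}

\subsection{Characteristic functions}
For $x$ and $y$ in the cores of $I$ and $J$, and $u,v\in\C$, put
\[
  u_j=u\overline{\ph_j(x)},\qquad v_j=v\overline{\ph_j(y)},\qquad t_j=u_j+v_j .
\]
The characteristic functions of $F(x)$, $F(y)$ and of the pair are
\[
  \Phi_x=\prod_j\Phi(u_j),\qquad\Phi_y=\prod_j\Phi(v_j),\qquad\Phi_{xy}=\prod_j\Phi(t_j).
\]
Let $U=c_0/\delta$, with $c_0$ so small that $|u_j|+|v_j|\le c_1$ for $|u|,|v|\le U$. Fix a small constant $\eps_0$. We call a cell $I$ \emph{good} if $p_{II}\le\eps_0$. We call a pair of good cells \emph{distant} if $r_{IJ}\le\eps_0$. By \eqref{eq:sums}, only $O(n)$ pairs of good cells are not distant.

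The next lemma is what allows us to treat arbitrary distributions.

\begin{lemma}\label{lem:cramer}
For $|u|,|v|\le U$ we have $|\Phi_x|\le e^{-c|u|^2}$ on good cells and $|\Phi_{xy}|\le e^{-c(|u|^2+|v|^2)}$ on distant pairs. Moreover, for every distant pair,
\begin{equation}\label{eq:cramer}
  \int_I\int_J\ \iint_{U/2\le\max(|u|,|v|)\le\delta^{-11/10}}e^{-H(t)/4}\,du\,dv\,d|\mu|(y)\,d|\mu|(x)\lesssim\delta^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
Take two points $(x,y,u,v)$ and $(x',y',u',v')$ with $|x-x'|,|y-y'|\le c$, and let $t,t'$ be the corresponding sequences. Then $\sum_j\langle t_j-t_j',\xi_j\rangle$ is the real part of
\[
  \bar uF(x)-\bar u'F(x')+\bar vF(y)-\bar v'F(y')=b_0f(x')+b_1f[x,x']+b_2f(y')+b_3f[y,y'],
\]
where $|b_1|\gtrsim|u||x-x'|$ and $|b_3|\gtrsim|v||y-y'|$. Consider the four random variables on the right. By Cauchy's estimates, the covariances between the first two and the last two are $O(\eps_0)$, and so are the expectations of all products without conjugation. If $\eps_0$ is small, then by \eqref{eq:nondeg} the real part has variance $\gtrsim\sum|b_i|^2$. Hence \eqref{eq:Hlow} shows that, when $\|t-t'\|_\infty\le c_1$,
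\begin{align}
  H(t-t')&\gtrsim|u|^2|x-x'|^2+|v|^2|y-y'|^2,\label{eq:move}\\
  H(t-t')&\gtrsim|u-u'|^2+|v-v'|^2\qquad\text{if }(x,y)=(x',y').\label{eq:stay}
\end{align}
Taking $u'=v'=0$ in \eqref{eq:stay} gives the bound for $\Phi_{xy}$. The bound for $\Phi_x$ follows from the same argument with one cell.

To prove \eqref{eq:cramer}, cover the domain of integration by boxes in which $x$ and $y$ vary by at most $c\delta^{1/10}$, and $u$ and $v$ vary by at most $c/\delta$. We need $O(\delta^{-8/10})$ boxes. If $c$ is small, then $\|t-t'\|_\infty\le c_1$ for any two points of a box. Also, one of $|u|$ and $|v|$, say $|u|$, is at least $U/4$ throughout the box.

Call a point \emph{resonant} if $H(t)\le\log^2n$. The non-resonant points contribute less than any power of $\delta$. For two resonant points of one box, subadditivity gives $H(t-t')\le4\log^2n$. By \eqref{eq:move}, $|x-x'|\lesssim\delta\log n$. So the $x$-coordinates of the resonant points of the box form a set of $|\mu|$-measure $O(\delta\log n)$. For fixed $x$ and $y$, the resonant $(u,v)$ in the box have measure $O(\log^4n)$, by \eqref{eq:stay}. The resonant points therefore have total measure $O(\delta^{-8/10}\cdot\delta\log^5n)=O(\delta^{1/6})$.
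\end{proof}

Esseen's inequality \cite{Ess} states that a random vector $S$ in $\R^k$ satisfies $\Pro(|S|\le s)\lesssim_ks^k\int_{|u|\le1/s}|\E e^{i\langle u,S\rangle}|\,du$. Put $\tau=\delta^{21/20}$. For good cells and for distant pairs, respectively, we obtain
\begin{gather}
  \Pro(|F(x)|\le s)\lesssim s^2\qquad(s\ge\delta),\label{eq:ball1}\\
  \int_I\int_J\Pro\big(|F(x)|\le2\tau,\ |F(y)|\le2\tau\big)\,d|\mu|(y)\,d|\mu|(x)\lesssim\tau^4 .\label{eq:ball2}
\end{gather}
It is essential that $\tau$ is smaller than $\delta$ by a power. Note that so far we have used only two moments of $\xi$.

\subsection{Smoothing the logarithm}
Let $m$ be the Fourier transform of a real radial Schwartz function $\rho$ of integral one, and let $g_m=\rho*\log|\cdot|$. Then
\begin{equation}\label{eq:gm}
  g_m(a)=g_m(0)+\int_\C\big(1-\cos\langle u,a\rangle\big)\,m(u)\,d\nu(u),\qquad d\nu(u)=\frac{du}{2\pi|u|^2},
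\end{equation}
since both sides are radial and have Laplacian $2\pi\rho$. We put $Y_I[m]=\Lambda_I(g_m\circ F)$ and $X[m]=\sum_IY_I[m]$.

\begin{lemma}\label{lem:local}
Let $m=m_0(\cdot/T)$, where $2\le T\le\delta^{-2}$ and $m_0$ is as above and stays in a bounded subset of the Schwartz space. In the curve case, assume that $I$ is good. Then $\E|Y_I-Y_I[m]|^2\lesssim1/\log T$.
\end{lemma}

\begin{proof}
The $L^4$-norm of $Y_I[m]$ is $O(T)$, so by Lemma~\ref{lem:log} we may work on $\Omega_I$. Let $r=\log|\cdot|-g_m$. Since $r(a)=-\int_{|b|>|a|}\log|b/a|\,\rho(b)\,db$, we have
\[
  |r(a)|\lesssim\log\Big(1+\frac1{T|a|}\Big),\qquad|\nabla r(a)|\lesssim\frac1{T^2|a|^3},\qquad|\nabla g_m(a)|\lesssim\min\Big(T,\frac1{|a|}\Big).
\]
Put $s=T^{-1/2}$. Considering $|F|>s$ and $|F|\le s$ separately, we get $|r(F)|\lesssim s+(\log^2|F|)/\log T$. Lemma~\ref{lem:log} then settles the area case.

In the curve case, \eqref{eq:factor} gives $|\nabla F|\lesssim|F|(L_I+\sum_i|z-z_i|^{-1})$, and $|F|\le e^{CL_I}|z-z_i|$ for each $i$. Hence
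\begin{equation}\label{eq:crude}
  |Y_I|+|Y_I[m]|\lesssim L_I+\sum_i\int_{\gamma_I}\min\Big(\frac1{|z-z_i|},Te^{CL_I}\Big)|dz|\lesssim L_I^2\log T .
\end{equation}
Let $M$ be the maximum of $|\nabla F|$ on the core, so that $\E M^2\lesssim1$. If $|F|>s$ on $\gamma_I$, then $|Y_I-Y_I[m]|\lesssim sM$. Otherwise either $M>s^{-1/3}$, or $|F|\le2s$ at some point of a fixed $s^{4/3}$-net of $\gamma_I$. By \eqref{eq:ball1} this has probability $O(s^{2/3})$. We conclude by \eqref{eq:crude} and Cauchy--Schwarz.
\end{proof}

We fix a smooth radial function $0\le\chi\le1$ which equals $1$ for $|u|\le\frac12$ and vanishes for $|u|\ge1$. We also fix a smooth radial probability density $\rho_0$ supported in the unit disc. We shall use three multipliers,
\[
  m_T(u)=\chi(u/T),\qquad m_\flat(u)=\widehat{\rho_0}(\tau u)\chi(u/U),\qquad m_\sharp(u)=\widehat{\rho_0}(\tau u),
\]
where $T$ does not depend on $n$. Lemma~\ref{lem:local} applies to each of them, with the parameters $T$, $U$ and $1/\tau$. Note that $g_{m_\sharp}(a)=\log|a|$ for $|a|\ge\tau$.

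\section{The mean and variance}\label{sec:var}

In this section we prove \eqref{eq:var} and estimate the mean. By \eqref{eq:gm} and the symmetry of $m$,
\begin{equation}\label{eq:cov}
  \cov(Y_I[m],Y_J[m])=(\Lambda_I\otimes\Lambda_J)\iint\big(\Phi_{xy}-\Phi_x\Phi_y\big)\,m(u)m(v)\,d\nu(u)d\nu(v).
\end{equation}
For a function $W$ of $x$ and $y$ we write
\[
  |W|_*=|W|+|\nabla_xW|+|\nabla_yW|+|\nabla_x\nabla_yW| .
\]
We have $|\Phi_{xy}-\Phi_x\Phi_y|_*\lesssim|u||v|$, and the maximum of $|\nabla F|$ on a core is square-integrable. This justifies the interchange of operations in \eqref{eq:cov}. The formula also holds when $m$ is a difference of two multipliers, with $Y_I[m]$ the corresponding difference.

\subsection{Expansion at low frequencies}
The function $\psi=\log\Phi$ is $\mathcal C^4$-smooth for $|t|\le c_1$. We view its derivatives as complex-valued multilinear forms on $\R^2$, and put $\psi_3(a)=\psi'(a)-\psi''(0)a$. Let $\varpi=|u||v|(1+|u|+|v|)^3$.

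\begin{lemma}\label{lem:expand}
For all cells $I,J$ and $|u|,|v|\le U$ we have $\Phi_{xy}=\Phi_x\Phi_ye^W$ with $W=W_2+W_3+W_4+W_5$, where
\begin{gather*}
  W_2=\sum_j\psi''(0)[u_j,v_j]=-\tfrac12\re(\bar uv\hK)-\tfrac12\re(\bar u\bar v\hP),\\
  W_3=\sum_j\big(\psi_3(u_j)[v_j]+\psi_3(v_j)[u_j]\big),\qquad W_4=\frac14\sum_j\psi^{(4)}(0)[u_j,u_j,v_j,v_j].
\end{gather*}
Uniformly in all the variables,
\[
  |W_2|_*\lesssim\varpi r_{IJ},\qquad|W_3|_*\lesssim\varpi\delta,\qquad|W_4|_*\lesssim\varpi s_{IJ},\qquad|W_5|_*\le o(1)\,\varpi s_{IJ}.
\]
Moreover,
\begin{equation}\label{eq:W3}
  \iint_{\cX\times\cX}|W-W_2|_*^2\,d|\mu|\,d|\mu|\lesssim\varpi^2n\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $W=\sum_j(\psi(u_j+v_j)-\psi(u_j)-\psi(v_j))$. Taylor's formula in each of the two variables gives
\begin{multline*}
  \psi(a+b)-\psi(a)-\psi(b)-\psi''(0)[a,b]-\psi_3(a)[b]-\psi_3(b)[a]\\
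  =\int_0^1\!\!\int_0^1(1-s)(1-s')\,\psi^{(4)}(sa+s'b)[a,a,b,b]\,ds\,ds'.
\end{multline*}
The left-hand side vanishes when $a=0$ or $b=0$, and its mixed derivative is $\psi''(a+b)-\psi''(a)-\psi''(b)+\psi''(0)$. Subtract $\frac14\psi^{(4)}(0)[a,a,b,b]$. The mixed derivative of the difference is $O(\omega|a||b|)$, where $\omega$ is the modulus of continuity of $\psi^{(4)}$ at $|a|+|b|$. Integrating, we see that its first derivatives are $O(\omega|a||b|^2)$ and $O(\omega|a|^2|b|)$, and that the difference itself is $O(\omega|a|^2|b|^2)$. For $a=u_j$ and $b=v_j$ we have $\omega\le o(1)(1+|u|+|v|)$. This gives the bound for $W_5$. The bounds for $W_2$ and $W_4$ are immediate.

Next, $\psi_3(u_j)$ and its gradient in $x$ are $O(|u|^2\beta_{jI}^2)$. This gives the pointwise bound for $W_3$. It also shows that these sequences have $\ell^2$-norm $O(|u|^2\delta)$. Applying \eqref{eq:bessel} in $y$ and integrating in $x$, we obtain \eqref{eq:W3} for the first half of $W_3$. The second half is symmetric. For $W_4+W_5$ we use $\sum s_{IJ}^2\lesssim n\delta^2$.
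\end{proof}

\subsection{Discarding exceptional cells}
We claim that it suffices to prove Theorem~\ref{thm:main} when
\begin{equation}\label{eq:proper}
  \max_Ip_{II}\to0 .
\end{equation}
Fix $\eps>0$, and let $X'$ be the sum of $Y_I$ over the $n'$ cells with $p_{II}>\eps$. Since $k_{II}\gtrsim1$, condition (D) bounds $n'$. In the curve case $n'=o(\sqrt n)$, and so $\E X'^2=o(n)$ by Lemma~\ref{lem:log}.

In the area case $n'=O(\sqrt n)$. Lemma~\ref{lem:expand} and \eqref{eq:cov} give $|\cov(Y_I[m_T],Y_J[m_T])|\lesssim_Tr_{IJ}+\delta$. By Lemma~\ref{lem:local} and \eqref{eq:sums},
\[
  \var X'\le\frac{Cn'^2}{\log T}+C_T\big(n'^{3/2}+\delta n'^2\big).
\]
As $T$ is arbitrary, $\var X'=o(n)$.

In both cases these estimates, and $n'=o(n)$, persist if $\eps$ tends to zero slowly enough. Together with Lemma~\ref{lem:Q} this proves the claim. From now on we assume \eqref{eq:proper}, so that all cells are good. For $|u|\le U$, Taylor's formula shows that $\log\Phi_x+|u|^2/4$ and its gradient in $x$ are $O(p_{II}|u|^2+\delta|u|^3)$. Hence
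\begin{equation}\label{eq:gauss}
  \Phi_x\to e^{-|u|^2/4},\qquad\nabla_x\Phi_x\to0,
\end{equation}
uniformly in $x$ and locally uniformly in $u$.

\subsection{High frequencies}

\begin{lemma}\label{lem:high}
$\E(X-X[m_\flat])^2=o(n)$.
\end{lemma}

\begin{proof}
We treat $Y_I'=Y_I-Y_I[m_\sharp]$ and $Y_I''=Y_I[m_\sharp]-Y_I[m_\flat]$ separately. Both tend to zero in $L^2$ uniformly in $I$, by Lemma~\ref{lem:local}. This disposes of the $O(n)$ pairs that are not distant. It remains to show that $\E[Y_I'Y_J']$ and $\E[Y_I''Y_J'']$ are $o(1/n)$, uniformly over distant pairs. Recall that $1/n$ equals $\delta^2$ in the curve case and $\delta^4$ in the area case.

\smallskip
\noindent\textbf{Estimating $Y''$.}
Let $m=m_\sharp-m_\flat$, which vanishes for $|u|\le U/2$. Since $g_{m_\sharp}-g_{m_\flat}$ vanishes at infinity, it equals $-\int e^{i\langle u,a\rangle}m\,d\nu$. Thus
\[
  \E[Y_I''Y_J'']=(\Lambda_I\otimes\Lambda_J)\iint\Phi_{xy}\,m(u)m(v)\,d\nu(u)d\nu(v).
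\]
By the rapid decay of $\widehat{\rho_0}$, the region $\max(|u|,|v|)>\delta^{-11/10}$ contributes less than any power of $\delta$. Since $\E\xi=0$, Cauchy--Schwarz gives $|\nabla\Phi|^2\lesssim1-|\Phi|^2$. We differentiate the product defining $\Phi_{xy}$, and note that omitting two factors reduces $H$ by at most $2$. This yields
\[
  |\nabla_x\nabla_y\Phi_{xy}|\lesssim|u||v|\,(1+H(t))\,e^{-H(t)/2}\lesssim|u||v|\,e^{-H(t)/4}.
\]
By \eqref{eq:cramer}, $\E[Y_I''Y_J'']$ is $O(\delta^{2+1/6})$ in the curve case and $O(\delta^{4+1/6})$ in the area case.

\smallskip
\noindent\textbf{Estimating $Y'$.}
As before, we may work on $\Omega_I\cap\Omega_J$. In the area case $|Y_I'|$ is at most a constant times the integral of $|\log|F||$ over $\{|F|\le\tau\}$ with respect to $|\mu|$. H\"older's inequality, Lemma~\ref{lem:log} and \eqref{eq:ball2} give $\E|Y_I'Y_J'|\lesssim_\eps\tau^{4(1-\eps)}$. This is $o(\delta^4)$ for small $\eps$.

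In the curve case $Y_I'=0$ unless $|F|\le\tau$ somewhere on $\gamma_I$. Let $B=\delta^{-1/40}$, and let $M$ be the maximum of $|\nabla F|$ on a core. We claim that
\begin{equation}\label{eq:tail}
  \Pro(M>B)\lesssim\delta^2B^{-2}.
\end{equation}
Indeed, $M$ is at most a constant times the norm of $f$ in $L^2(\{|z|<2\})$. The probability that $|\xi_j|\beta_{jI}>\sqrt B$ for some $j$ is $\lesssim B^{-2}\sum_j\beta_{jI}^4\lesssim\delta^2B^{-2}$. Truncate each $\xi_j$ at this level. The truncated series has mean of norm $O(1)$. By Rosenthal's inequality in Hilbert space, the $q$th moment of its norm is $\lesssim_qB^{q/2}$. Taking $q$ large proves \eqref{eq:tail}.

Suppose that $M\le B$ on both cores and that $Y_I'Y_J'\ne0$. Then $|F|\le2\tau$ on a subarc of length $\tau/B$ of each of $\gamma_I$ and $\gamma_J$. We apply \eqref{eq:ball2} with unit weights and obtain
\[
  \Pro(Y_I'Y_J'\ne0)\lesssim\delta^2B^{-2}+(B/\tau)^2\tau^4\lesssim\delta^{2+1/20}.
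\]
Now \eqref{eq:crude} and H\"older's inequality give $\E|Y_I'Y_J'|=o(\delta^2)$.
\end{proof}

\subsection{Low frequencies}
Let $m$ be bounded, radial and supported in $\{|u|\le U\}$. With a sufficiently small $c>0$, put
\[
  \|m\|=\int_\C|m(u)|\,e^{-c|u|^2}\frac{du}{|u|},\qquad b(x)=\int_\C u\,\Phi_x\,m(u)\,d\nu(u).
\]
Here $u$ is regarded as a vector in $\R^2$, so that $b(x)\in\R^2\otimes\C$. By Lemma~\ref{lem:cramer}, $\|b\|_{\mathcal C^1}\lesssim\|m\|$. The terms $W_2$ and $W_3$ need not be absolutely summable over the cells, and we treat them first.

\begin{lemma}\label{lem:linear}
\[
  \Big|(\Lambda\otimes\Lambda)\iint\Phi_x\Phi_y\,(W_2+W_3)\,m(u)m(v)\,d\nu(u)d\nu(v)\Big|\lesssim n\,\|m\|\,\|b\|_{\mathcal C^1}.
\]
\end{lemma}

\begin{proof}
The variables separate, and the expression equals $\sum_j(\psi''(0)[B_j,B_j]+2A_j[B_j])$, where
\[
  B_j=\Lambda\Big(\int u_j\Phi_x\,m\,d\nu\Big),\qquad A_j=\Lambda\Big(\int\psi_3(u_j)\Phi_x\,m\,d\nu\Big).
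\]
The first integral is bilinear in $b(x)$ and $\ph_j(x)$. So \eqref{eq:bessel} gives $\sum|B_j|^2\lesssim n\|b\|_{\mathcal C^1}^2$. Further, $|A_j|\lesssim\|m\|\sum_I\beta_{jI}^2$, and so $\sum|A_j|^2\lesssim n\|m\|^2$ by \eqref{eq:sums}.
\end{proof}

\begin{lemma}\label{lem:approx}
$\displaystyle\lim_{T\to\infty}\limsup_{n\to\infty}\frac1n\var(X-X[m_T])=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:high} it suffices to bound $\var X[m]$ for $m=m_\flat-m_T$. The pairs that are not distant contribute $O(n/\log T)$, by Lemma~\ref{lem:local}. For distant pairs we use \eqref{eq:cov} and write
\[
  \Phi_{xy}-\Phi_x\Phi_y=\Phi_x\Phi_yW+W^2\int_0^1(1-s)\,\Phi_x\Phi_ye^{sW}\,ds .
\]
We have $|\Phi_x\Phi_ye^{sW}|=|\Phi_x\Phi_y|^{1-s}|\Phi_{xy}|^s$, and the derivatives of the logarithm of this product are polynomially bounded in $u$ and $v$. So Lemma~\ref{lem:cramer} gives $|\Phi_x\Phi_ye^{sW}|_*\lesssim e^{-c(|u|^2+|v|^2)}$. By \eqref{eq:sums} and \eqref{eq:W3}, the term with $W^2$ contributes $O(n\|m\|^2)$. So does $\Phi_x\Phi_y(W_4+W_5)$, because $\sum s_{IJ}\lesssim n$.

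The contribution of $\Phi_x\Phi_y(W_2+W_3)$, summed over all pairs, is $O(n\|m\|^2)$ by Lemma~\ref{lem:linear}. From it we must remove $O(n)$ pairs, each of which gives $O(\|m\|^2)$. Altogether
\[
  \var X[m]\lesssim n\big(1/\log T+\|m\|^2\big).
\]
Finally, $\|m\|\to\|1-m_T\|$ as $n\to\infty$, and this tends to zero as $T\to\infty$.
\end{proof}

\subsection{The variance}
Fix $T$ and take $m=m_T$ in \eqref{eq:cov}. The frequencies are now bounded, and for all pairs of cells we write
\[
  e^W-1=(e^{W_2}-1-W_2)+(W_2+W_3)+W_4+W_5+W',
\]
where $|W'|_*\lesssim_T|W-W_2|_*(|W_2|_*+|W-W_2|_*)$.

The terms $W_5$ and $W'$ contribute $o(n)$, by Lemma~\ref{lem:expand}, \eqref{eq:sums} and Cauchy--Schwarz. The limit in \eqref{eq:gauss} is even in $u$, so $\|b\|_{\mathcal C^1}\to0$. Thus $W_2+W_3$ contributes $o(n)$ by Lemma~\ref{lem:linear}. The two remaining terms are $O_T(\varpi r_{IJ}^2)$ and $O(\varpi s_{IJ})$ in the norm $|\cdot|_*$. In them we may therefore replace $\Phi_x\Phi_y$ by $e^{-(|u|^2+|v|^2)/4}$, at a cost $o(n)$.

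Put
\[
  c_\alpha(T)=\frac1{\alpha!}\int_\C\Big(\frac{|u|^2}4\Big)^\alpha e^{-|u|^2/4}\,m_T(u)\,d\nu(u).
\]
Then $0\le c_\alpha(T)\le\frac1{2\alpha}$, and $c_\alpha(T)\to\frac1{2\alpha}$ as $T\to\infty$.

Write $W_2=W_K+W_P$ for the two terms in Lemma~\ref{lem:expand}. Then
\[
  e^{W_2}-1-W_2=(e^{W_K}-1-W_K)+(e^{W_P}-1-W_P)+(e^{W_K}-1)(e^{W_P}-1).
\]
The last product is $O_T(\varpi k_{IJ}p_{IJ})$ in the norm $|\cdot|_*$, and contributes $o(n)$ by (D). The average of the first bracket over the arguments of $u$ and $v$ is
\[
  \sum_{\alpha\ge1}\frac1{(\alpha!)^2}\Big(\frac{|u|^2}4\Big)^\alpha\Big(\frac{|v|^2}4\Big)^\alpha|\hK|^{2\alpha},
\]
and that of the second is the same with $\hP$ in place of $\hK$.

The form $\psi^{(4)}(0)$ is the fourth cumulant of $\xi=(\xi^1,\xi^2)\in\R^2$. Its double trace is
\[
  \E|\xi|^4-1-2\sum_{a,b}(\E\xi^a\xi^b)^2=\kappa .
\]
Hence the average of $W_4$ over the arguments of $u$ and $v$ is $\frac\kappa{16}|u|^2|v|^2\sum_j|\ph_j(x)|^2|\ph_j(y)|^2$. We conclude that
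\[
  \var X[m_T]=\sum_{\alpha\ge1}c_\alpha(T)^2(Q_\alpha+Q'_\alpha)+\kappa\,c_1(T)^2\sum_j\lambda_j^2+o(n).
\]
Letting $T\to\infty$ and using Lemmas \ref{lem:Q} and \ref{lem:approx}, we obtain \eqref{eq:var}.

\subsection{The mean}
In the curve case $\Lambda$ annihilates constants. By Lemma~\ref{lem:high} and \eqref{eq:gm},
\[
  \E X=\Lambda\Big(\int(1-\re\Phi_x)\,m_\flat\,d\nu\Big)+o(\sqrt n).
\]
The cubic Taylor term of $\psi$ is purely imaginary. So for $|u|\le U$ the real part of $\nabla_x\log\Phi_x$ is $O(p_{II}|u|^2+\delta^2|u|^4)$, while its imaginary part and $\im\log\Phi_x$ are $O(\delta|u|^3)$. Therefore
\[
  |\nabla_x\re\Phi_x|\lesssim(p_{II}+\delta^2)|u|^2e^{-c|u|^2}.
\]
Summing over the cells and using (D), we get $\E X=o(\sqrt n)$.

\section{Asymptotic normality}\label{sec:normal}

In this section we prove \eqref{eq:clt}. Both sides of \eqref{eq:clt} change by $O(\eps)$ when $X$ is changed by a random variable of variance at most $\eps^2n$. By Lemma~\ref{lem:approx} we may therefore replace $X$ by $X[m_T]$ with $T$ fixed. We make two more approximations of this kind, and then prove a central limit theorem for the approximant.

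\subsection{Definition of the approximant}
Let $V_j=(\ph_j,\partial_{\hat n}\ph_j)$ in the curve case, and $V_j=(\ph_j,0)$ in the area case. Put $V=\sum_j\xi_jV_j$. Then
\[
  X[m_T]=\int\Psi_0(V(x))\,d\mu(x),
\]
where $\Psi_0(a,b)$ is $\langle\nabla g_{m_T}(a),b\rangle$ or $g_{m_T}(a)$. The function $\Psi_0$ is smooth and even, and it is $O(1+|V|)$ together with its first two derivatives.

In this section $\|\cdot\|$ is the norm of $L^2(|\mu|)$. By \eqref{eq:sums}, $\sum_j|V_j|^2\lesssim1$, $\|V_j\|\lesssim1$ and $\sum_j\|V_j\|^2\lesssim n$. For a function $\Theta$ on a Euclidean space put
\[
  \Theta^\#(V)=|\nabla\Theta(V)|+\sup_{h\ne0}\frac{|\Theta(V+h)-\Theta(V)-\nabla\Theta(V)h|}{|h|^2}.
\]
We allow $\Theta$ to depend on $x$ as well. For any function $V(x)$ and any $d\in\C$,
\begin{equation}\label{eq:incr}
  \Big|\int\big(\Theta(V+dV_k)-\Theta(V)\big)\,d\mu\Big|\le(|d|+|d|^2)\,\theta_k,\qquad\text{where}\quad\sum_k\theta_k^2\lesssim\|\Theta^\#(V)\|^2
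\end{equation}
and the numbers $\theta_k$ do not depend on $d$. Indeed, the linear part is controlled by \eqref{eq:bessel}. For the rest we use $(\int\Theta^\#|V_k|^2d|\mu|)^2\lesssim\int(\Theta^\#)^2|V_k|^2d|\mu|$.

\begin{lemma}\label{lem:poincare}
If $G=\int\Theta(V)\,d\mu$ is square-integrable, then $\var G\lesssim\E\|\Theta^\#(V)\|^2$. The same holds for centred iid coefficients $\xi_j\in\C^2$, with $V=\sum\xi_j\otimes V_j$. The constant depends on the law of the coefficients only through an upper bound for the fourth moment.
\end{lemma}

\begin{proof}
The Efron--Stein inequality states that $\var G\le\sum_k\E\var_kG$, where $\var_k$ is the variance with respect to $\xi_k$ alone. Choose $B$ with $\Pro(|\xi_k|\le B)\ge\frac12$. The quantity $\var_kG$ does not depend on $\xi_k$. It is at most the mean square of the change in $G$ when $\xi_k$ is replaced by an independent copy. On the event $|\xi_k|\le B$ this mean square is $O(\theta_k^2)$, by \eqref{eq:incr}. Hence $\E\var_kG\lesssim\E\theta_k^2$. The proof for vector coefficients is identical.
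\end{proof}

If $\Theta$ and its first two derivatives are bounded by $b(1+|V|)$, then $\Theta^\#\lesssim b(1+|V|)$. We use this twice.

First let $\Psi(V)=\Psi_0(V)\chi(|V|/B)$ with $B$ large, and $\Theta=\Psi_0-\Psi$. Then $\Theta^\#\lesssim1+|V|$ everywhere, and $\Theta^\#\lesssim1/B$ for $|V|\le B/4$. Since $\E|V|^4\lesssim1$, replacing $\Psi_0$ by $\Psi$ causes an error of variance $O(n/B^2)$.

Now fix $\Psi$. Given $0<\eps<1$, we truncate and recentre to write $\xi=\xi'+\eps\xi''$, where $\xi'$ is bounded, both parts are centred, and $\E|\xi''|^4\le1$. Accordingly $V=V'+\eps V''$. We apply Lemma~\ref{lem:poincare} to $\Theta(V',V'')=\Psi(V'+\eps V'')-\Psi(V')$. It shows that replacing $\xi$ by $\xi'$ causes an error of variance $O(\eps^2n)$.

It therefore remains to prove the following.

\begin{lemma}\label{lem:clt}
Let the coefficients be iid, centred and bounded, and let $\Psi$ be real, smooth, even and compactly supported. Then $G=n^{-1/2}\int\Psi(V)\,d\mu$ satisfies $\E e^{is(G-\E G)}=e^{-s^2\var G/2}+o(1)$.
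\end{lemma}

\subsection{CLT for the approximant}
We now prove Lemma~\ref{lem:clt}. Let $\boldsymbol\xi=(\xi_j)$. Form $\boldsymbol\xi^t$ by keeping each coordinate with probability $t$ and resampling it otherwise. Let $\eta$ and $\eta'$ be two further independent copies of a coefficient. Let $D_jG$ be the value of $G$ with its $j$th coordinate set to $\eta$, minus the value with that coordinate set to $\eta'$. For square-integrable functions,
\begin{equation}\label{eq:covid}
  \cov(G_1,G_2)=\frac12\int_0^1\sum_j\E\big[D_jG_1(\boldsymbol\xi)\,D_jG_2(\boldsymbol\xi^t)\big]\,dt .
\end{equation}
Indeed, in the Hoeffding decomposition, the components indexed by a non-empty finite set $S$ appear on the right with the weight $\int_0^1|S|t^{|S|-1}dt=1$.

We apply \eqref{eq:covid} to $e^{isG}$ and $G$. Taylor's formula and H\"older's inequality give
\begin{equation}\label{eq:stein}
  \E\big[(G-\E G)e^{isG}\big]=is\int_0^1\E\big[S_te^{isG}\big]dt+O\Big(s^2\sum_j\E|D_jG|^3\Big),
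\end{equation}
where $S_t=\frac12\E_{\eta,\eta'}\sum_jD_jG(\boldsymbol\xi)D_jG(\boldsymbol\xi^t)$. Also $\int_0^1\E S_t\,dt=\var G$, by \eqref{eq:covid}. We will show that
\begin{equation}\label{eq:two}
  \var S_t\lesssim\frac1n\qquad\text{and}\qquad\sum_j\E|D_jG|^3\to0 .
\end{equation}
By \eqref{eq:stein}, the characteristic function $\phi$ of $G-\E G$ then satisfies $\phi'(s)=-s\var(G)\phi(s)+o(1)$ locally uniformly. This yields the lemma.

\smallskip
\noindent\textbf{Concentration of $S_t$.}
Fix $\eta$ and $\eta'$, and let $D=(D_jG)_j$. By \eqref{eq:incr}, $\|D\|_{\ell^2}\lesssim1$. Fix also $\boldsymbol\xi$ and a real unit vector $a\in\ell^2$, and consider
\[
  \Theta(V)=n^{-1/2}\sum_ja_j\Big(\Psi\big(V+(\eta-\xi_j)V_j\big)-\Psi\big(V+(\eta'-\xi_j)V_j\big)\Big),
\]
with the displayed $\xi_j$ frozen. By Taylor's formula, the first two derivatives of $\Theta$ are bounded by
\[
  b(x)=Cn^{-1/2}\Big(\Big|\sum_ja_jV_j\Big|+\sum_j|a_j||V_j|^2\Big).
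\]
By \eqref{eq:bessel} and Cauchy--Schwarz, $\|b\|\lesssim n^{-1/2}$.

Let $\partial_kD$ be the change in $D$ when $\xi_k$ is changed by a bounded amount $d_k$. Since $D_kG$ does not depend on $\xi_k$,
\[
  \langle a,\partial_kD\rangle=\int\big(\Theta(V+d_kV_k)-\Theta(V)\big)\,d\mu+O\big(n^{-1/2}|a_k|\,\|V_k\|^2\big),
\]
where the error accounts for the term $j=k$. We bound the integral first by \eqref{eq:incr}, and then by $C\|b\|\|V_k\|$. As $a$ is arbitrary, this gives
\[
  \sum_k\langle a,\partial_kD\rangle^2\lesssim\frac1n,\qquad\|\partial_kD\|_{\ell^2}\lesssim\frac{\|V_k\|}{\sqrt n}.
\]
Now resample the pair $(\xi_k,\xi_k^t)$. The squares of the resulting changes in $\langle D(\boldsymbol\xi),D(\boldsymbol\xi^t)\rangle$ sum over $k$ to at most
\[
  \frac Cn+\frac C{n^2}\sum_k\|V_k\|^4\lesssim\frac1n .
\]
The Efron--Stein inequality gives the first half of \eqref{eq:two}.

\smallskip
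\noindent\textbf{The third moments.}
We keep $\eta$ and $\eta'$ fixed. Taking $a$ to be the $j$th basis vector above, we get $\sum_k|\partial_kD_jG|^2\lesssim\|V_j\|^2/n$. We apply the Efron--Stein inequality to $D_jG$, and then to $(D_jG-\E D_jG)^2$. This gives $\E|D_jG-\E D_jG|^4\lesssim\|V_j\|^4/n^2$. So the centred third moments sum to $O(n^{-1/2})$. Further,
\[
  \E D_jG=n^{-1/2}\int\E[\nabla\Psi(V)]\big((\eta-\eta')V_j\big)\,d\mu+O\big(n^{-1/2}\|V_j\|^2\big).
\]
The cubes of the error terms again sum to $O(n^{-1/2})$. By \eqref{eq:bessel}, the main terms have $\ell^2$-norm $\lesssim\sup_x|\E\nabla\Psi(V(x))|$. The function $\nabla\Psi$ is odd, so this expectation would vanish for Gaussian coefficients. By Lindeberg's replacement argument it is $\lesssim\sum_j|V_j|^3\lesssim\delta$. This proves \eqref{eq:two}, and with it Lemma~\ref{lem:clt} and Theorem~\ref{thm:main}.

\section{Random Taylor series and random polynomials}\label{sec:appl}

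\subsection{Proof of Theorems \ref{thm:chain} and \ref{thm:smooth}}
For a chain $\Gamma$, cut the curves of $R\Gamma$ into arcs of length between $\frac12$ and $1$, and choose a point $z_I$ on each arc. For a test function $h$, tile the plane by unit squares with centres $z_I$, and use the weight $w(z)=(\Delta h)(z/R)$. In both cases put
\[
  e_j(z)=\frac{(z_I+z)^j}{\sqrt{j!}}\,e^{-\bar z_Iz-|z_I|^2/2}\qquad\text{on the cell }I .
\]
In the original coordinates,
\[
  |\ph_j(z)|^2=\frac{|z|^{2j}e^{-|z|^2}}{j!},\qquad|\hK(x,y)|^2=e^{-|x-y|^2},\qquad|\hP(x,y)|^2=|p|^2e^{-|x-\bar y|^2}.
\]
In the curve case $X=\Delta_R(\Gamma)-R^2\im\int_\Gamma\bar z\,dz$, and $n$ is of order $R$. In the area case $X$ differs from $2\pi R^2N_R(h)$ by a constant, and $n$ is of order $R^2$.

\smallskip
\noindent\textbf{The hypotheses.}
The functions $z^j/\sqrt{j!}$ are orthonormal in the Fock space, and the discs $\{|z-z_I|<4\}$ have bounded overlap. This gives (A). On each cell $K(z,z')=e^{z\bar z'}$. So the left-hand side of (C) is the squared norm of the functional $g\mapsto\sum b_lg^{(l)}(x)$ on the Fock space. Testing it on $\sum\bar b_l(z-x)^l/l!$ gives (C) for all $k$. By Lemma~\ref{lem:log}, the convention involving $\Omega_I$ then changes $X$ by $o(1)$ in $L^2$, and we may ignore it.

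Next, $\sum_Jk_{IJ}p_{IJ}\lesssim|p|\,e^{-c(\im z_I)^2}$. The sum over $I$ is $O(1)$ in the curve case, by transversality. In the area case, the sum over the cells with $|z_I|\le2r$ is $O(r)$ for every $r\ge1$. This gives (D).

By Stirling's formula $|e_j|\lesssim(1+|z_I|)^{-1/2}$. So (B) holds, and Theorem~\ref{thm:main} applies, for the cells with $|z_I|\ge\eps R$, where $\eps>0$ is fixed.

It remains to control the other cells. Those with $r\le|z_I|<2r$ form a system of size $O(r)$ in the curve case and $O(r^2)$ in the area case. Theorem~\ref{thm:main} applies to every sequence of such systems with $r\to\infty$, however $R$ varies. Bounded $r$ is covered by Lemma~\ref{lem:log}. Hence, uniformly in $R$, the contribution of these cells has second moment $O(r)$ in the curve case and variance $O(r^2)$ in the area case. Summing over dyadic $r\le\eps R$, we see that the cells with $|z_I|<\eps R$ contribute $O(\sqrt{\eps n})$ in $L^2$ (after centring, in the area case). Lemma~\ref{lem:Q} controls their effect on the right-hand side of \eqref{eq:var}. Letting $\eps\to0$, we find that all the conclusions of Theorem~\ref{thm:main} hold for the whole system.

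We now evaluate \eqref{eq:var}. By Lemma~\ref{lem:Q} we may do so term by term.

\smallskip
\noindent\textbf{Chains.}
It is shown in \cite[Section 2.1]{BS} that for any two curves
\[
  \frac1R\int_{\Gamma_1}\int_{\Gamma_2}\frac{\partial^2}{\partial\hat n_1\partial\hat n_2}e^{-R^2|x-y|^2}\,|dy||dx|\to2\sqrt\pi\,\cL(\Gamma_1,\Gamma_2).
\]
Reflection in the real axis takes the normal of a curve $\Gamma_2$ to the normal of $\Gamma_2^*$. Hence
\[
  Q_\alpha/R\to2\sqrt{\pi\alpha}\,\cL(\Gamma,\Gamma),\qquad Q'_\alpha/R\to2\sqrt{\pi\alpha}\,|p|^{2\alpha}\cL(\Gamma,\Gamma^*).
\]

Since $|\ph_j|^2$ is radial,
\[
  \lambda_j=\int_\Gamma\ell_j(R|z|)\,d\arg z,\qquad\text{where}\quad\ell_j(r)=2(j-r^2)\frac{r^{2j}e^{-r^2}}{j!}.
\]
The part of $\Gamma$ in $\{|z|\le\eps\}$ changes $(\lambda_j)$ by $O(\sqrt{\eps R})$ in $\ell^2$, as in Lemma~\ref{lem:Q}. On the rest of $\Gamma$, let $\omega$ be the image of the measure $d\arg z$ under $z\mapsto|z|$. It is a finite signed measure with atoms $\omega(\{\rho\})=\cL(\Gamma,C_\rho)/\rho$.

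Consider the kernel $R^{-1}\sum_j\ell_j(R\rho)\ell_j(R\rho')$. By the local limit theorem for the Poisson distribution, it is bounded on the support of $\omega\otimes\omega$. It tends to $\rho/\sqrt\pi$ if $\rho=\rho'$, and to zero otherwise. We integrate against $\omega\otimes\omega$, apply dominated convergence and then let $\eps\to0$. This gives
\[
  \frac1R\sum_j\lambda_j^2\to\frac1{\sqrt\pi}\sum_{\rho>0}\frac{\cL(\Gamma,C_\rho)^2}\rho=2\sqrt\pi\,\cL^\circ(\Gamma).
\]
Substituting into \eqref{eq:var} proves Theorem~\ref{thm:chain}.

\smallskip
\noindent\textbf{Test functions.}
Since $\Delta h$ is continuous and compactly supported,
\[
  Q_\alpha/R^2\to\frac\pi\alpha\|\Delta h\|_{L^2}^2,\qquad Q'_\alpha/R^2\to\frac\pi\alpha|p|^{2\alpha}\langle\Delta h,\Delta h^*\rangle_{L^2}.
\]
The function $|\ph_j|^2/\pi$ is a radial probability density concentrated within distance $O(1)$ of the circle $|z|=\sqrt j$, with Gaussian tails. So $\lambda_j=\pi\Delta h^\circ(\sqrt j/R)+o(1)$ uniformly in $j$, and the indices $j>CR^2$ are negligible. Passing from a Riemann sum to an integral, we get $R^{-2}\sum_j\lambda_j^2\to\pi\|\Delta h^\circ\|_{L^2}^2$. This proves Theorem~\ref{thm:smooth}.

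\begin{rem}
For $p=0$, the verification of the hypotheses applies verbatim to any orthonormal basis of the Fock space whose elements are bounded by $C(1+|z|)^{-1/2}e^{|z|^2/2}$. Only the term $\frac\kappa4\sum\lambda_j^2$ depends on the basis.
\end{rem}

\subsection{Proof of Theorem \ref{thm:poly}}
Let $l$ be the number of indices at which $a_j^2$ is at least half of its maximum. By log-concavity these indices form an interval, and outside it $a_j^2$ at least halves every $l$ steps. It follows that $\max a_j^2$ is of order $1/l$ and, since $\sigma$ is large, that $\sigma$ is of order $l$. Hence
\begin{equation}\label{eq:lc}
  a_j^2\lesssim\sigma^{-1}e^{-c|j-\fm|/\sigma},
\end{equation}
and $a_j^2\gtrsim1/\sigma$ on an interval of length at least $c\sigma$ within distance $O(\sigma)$ of $\fm$.

Let $n=\lceil C\sigma\rceil$, with $C$ large. On the cell $I\in\{1,\dots,n\}$ put
\[
  e_j(z)=a_j\exp\Big((j-\fm)\frac{2\pi iI+\pi z}n\Big),\qquad\gamma_I=[-i,i],\qquad w_I=1 .
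\]
Up to a non-vanishing deterministic factor, $\sum\xi_je_j$ is our polynomial at the point $\exp((2\pi iI+\pi z)/n)$. The segments $\gamma_I$ correspond to a partition of the unit circle. By the argument principle, $X=2\pi(N-\fm)$ on $\bigcap\Omega_I$. Since $|N-\fm|\le d\le n^{O(1)}$, Lemma~\ref{lem:log} shows that the two sides differ by $o(1)$ in $L^2$.

For large $C$, \eqref{eq:lc} gives $|e_j|^2\lesssim n^{-1}e^{-c|j-\fm|/\sigma}$. This is (B), and (A) follows from it by Parseval's identity on circles.

For (C), let $B(x)=\sum_{l<k}b_lx^l$. The left-hand side of (C) is at least a constant times the average of $|B|^2$ over a grid of mesh $\pi/n$. This grid fills an interval of length at least $c$, at distance $O(1)$ from the origin. The maximum of $|B|$ on that interval is at least $e^{-Ck}(\sum|b_l|^2)^{1/2}$. By Markov's inequality for polynomials, $|B|$ exceeds half of this maximum on a subinterval of length $c/k^2$. For $k\le\log^2n$ this is much longer than the mesh, and (C) follows.

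For (D), unimodality and \eqref{eq:lc} show that the sequence $a_j^2e^{(j-\fm)\pi z/n}$ has total variation $O(1/n)$ for $|z|\le6$. Summation by parts gives
\[
  k_{IJ}\lesssim\frac1{1+|I-J|_n},\qquad p_{IJ}\lesssim\frac1{1+|I+J|_n},
\]
where $|\cdot|_n$ is the distance to $n\mathbb Z$. So $\sum k_{IJ}p_{IJ}\lesssim\log^2n$.

Thus Theorem~\ref{thm:main} applies. Write points of the plane as $e^{s+i\theta}$, so that $\Lambda(g)=\partial_s\int_0^{2\pi}g\,d\theta$ at $s=0$. Let $q_{\alpha,k}(s)$ be the probability distribution proportional to $q_{\alpha,k}e^{2ks}$. By Parseval's identity,
\[
  \iint|\hK|^{2\alpha}\,d\theta\,d\theta'=4\pi^2\sum_kq_{\alpha,k}(s)\,q_{\alpha,k}(s'),
\]
and the same holds for $\hP$ with an extra factor $|p|^{2\alpha}$. Since $q_{\alpha,k}'(0)=2(k-\alpha\fm)q_{\alpha,k}$, we obtain
\[
  Q_\alpha=16\pi^2v_\alpha,\qquad Q_\alpha'=|p|^{2\alpha}Q_\alpha,\qquad\sum_j\lambda_j^2=16\pi^2v_1 .
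\]
As $1+|p|^2+\kappa=\E|\xi|^4-1$, this is the stated formula for the variance. All of its terms are non-negative. Also $q_{2,k}\gtrsim1/\sigma$ on an interval of length $c\sigma$, so $v_2\gtrsim\sigma$. Hence $\var N$ is of order $\sigma$, and the theorem follows.

\section{The fourth moment is necessary}

We finish by proving Theorem~\ref{thm:sharp}. One implication is contained in Theorem~\ref{thm:chain}. For the other, suppose that $\var N(R)=O(R)$. We shall use only Lemma~\ref{lem:log}, the bound for $\Phi_x$ in Lemma~\ref{lem:cramer}, and \eqref{eq:ball1}. These require just two moments.

Fix a non-zero real function $h\in\mathcal C^\infty(\R)$ with compact support, and put $h_R(z)=h(|z|-R)$. The sum of $h_R$ over the zeroes equals $-\int h'(r-R)N(r)\,dr$, so it has variance $O(R)$. Let $F(z)=f(z)e^{-|z|^2/2}$ and
\[
  \Lambda(g)=\int_{|\im z|>\log R}g\,\Delta h_R,\qquad X=\Lambda(\log|F|).
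\]
The omitted part of the support of $\Delta h_R$ meets $O(\log R)$ unit squares. So $\var X=O(R)$, by Green's formula and Lemma~\ref{lem:log}. On the support of $\Lambda$ we have $|\ph_j|\lesssim\delta$ with $\delta=R^{-1/2}$, and $\E F^2\to0$.

Let $\mathcal J=\{j:|\sqrt j-R|\le1\}$, and let $Z$ be a standard real Gaussian variable. For $j\in\mathcal J$, Stirling's formula gives
\[
  \lambda_j=\Lambda(|\ph_j|^2)=\pi\,\E h''\big(\sqrt j-R+Z/2\big)+o(1).
\]
The main term is a non-zero real-analytic function of $\sqrt j-R$. So $\sum_{\mathcal J}\lambda_j^2$ is of order $R$.

Let $\theta\colon\C\to\R$ be bounded and compactly supported, with
\begin{equation}\label{eq:theta}
  \E\theta(\xi)=0,\qquad\E[\xi\,\theta(\xi)]=0,\qquad\E\theta(\xi)^2=1 .
\end{equation}
Put $S=\sum_{\mathcal J}\lambda_j\theta(\xi_j)$. We compute $\E[XS]$, smoothing the logarithm with $m(u)=\widehat{\rho_0}(\delta^{3/4}u)$. All $L^q$-norms of $S$ are $O(\sqrt R)$. So H\"older's inequality, Lemma~\ref{lem:log} and \eqref{eq:ball1} give, for small $\eps$,
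\[
  \E\big|(X-X[m])S\big|\lesssim_\eps R\cdot\sqrt R\cdot\delta^{\frac32(1-\eps)}=o(R).
\]
By \eqref{eq:theta},
\[
  \E\big[\theta(\xi_j)e^{i\langle u,F(x)\rangle}\big]=\Big(-\frac12\E\big[\theta(\xi)\langle u_j,\xi\rangle^2\big]+O(|u_j|^3)\Big)\prod_{k\ne j}\Phi(u_k).
\]
The product is $O(e^{-c|u|^2})$ for $|u|\le U$, and it tends to $e^{-|u|^2/4}$ by the central limit theorem. The region $|u|>U$ is negligible, by the decay of $m$. Integrating as in \eqref{eq:gm}, we find that
\[
  \E\big[\theta(\xi_j)g_m(F(x))\big]=\tfrac12\E\big[|\xi|^2\theta(\xi)\big]\,|\ph_j(x)|^2+o(\delta^2),
\]
uniformly in $x$ and $j$. Therefore $\E[XS]=\frac12\E[|\xi|^2\theta(\xi)]\sum_{\mathcal J}\lambda_j^2+o(R)$. On the other hand $|\E[XS]|^2\le\var X\cdot\sum_{\mathcal J}\lambda_j^2$. Letting $R\to\infty$, we obtain
\[
  \big|\E[|\xi|^2\theta(\xi)]\big|\le C,
\]
with $C$ independent of $\theta$.

By duality, for every $B$ there is a real affine function $\ell_B$ such that
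\[
  \E\big[(|\xi|^2-\ell_B(\xi))^2;\,|\xi|\le B\big]\le C^2 .
\]
The functions $\ell_B$ stay bounded in the finite-dimensional space of affine functions on the affine span of the support of $\xi$. So a subsequence converges to some $\ell$ as $B\to\infty$. By Fatou's lemma $|\xi|^2-\ell(\xi)$ is square-integrable. Hence $\E|\xi|^4<\infty$, which completes the proof.

\begin{thebibliography}{DNN}

\bibitem[AN]{AN} A. Aguirre and H. H. Nguyen, \emph{Central limit theorem for real zeros of random Weyl polynomials with general coefficients}, arXiv:2609.06754.

\bibitem[BCP]{BCP} V. Bally, L. Caramellino and G. Poly, \emph{Non universality for the variance of the number of real roots of random trigonometric polynomials}, Probab. Theory Related Fields \textbf{174} (2019).

\bibitem[BS]{BS} J. Buckley and M. Sodin, \emph{Fluctuations of the increment of the argument for the Gaussian entire function}, J. Stat. Phys. \textbf{168} (2017).

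\bibitem[Cha]{Cha} S. Chatterjee, \emph{A new method of normal approximation}, Ann. Probab. \textbf{36} (2008).

\bibitem[CES]{CES} G. Cipolloni, L. Erd\H os and D. Schr\"oder, \emph{Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem[DNN]{DNN} Y. Do, H. H. Nguyen and O. Nguyen, \emph{Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022).

\bibitem[Ess]{Ess} C. G. Esseen, \emph{On the concentration function of a sum of independent random variables}, Z. Wahrsch. Verw. Gebiete \textbf{9} (1968).

\bibitem[FH]{FH} P. J. Forrester and G. Honner, \emph{Exact statistical properties of the zeros of complex random polynomials}, J. Phys. A \textbf{32} (1999).

\bibitem[Hal]{Hal} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977).

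\bibitem[KZ]{KZ} Z. Kabluchko and D. Zaporozhets, \emph{Asymptotic distribution of complex zeros of random analytic functions}, Ann. Probab. \textbf{42} (2014).

\bibitem[Kaw]{Kaw} S. Kawada, \emph{Universal radial laws for random polynomials: Erd\H os Problem \#522 and non-universal fluctuations}, arXiv:2610.11324.

\bibitem[KN]{KN} A. Kiro and A. Nishry, \emph{Fluctuations for zeros of Gaussian Taylor series}, J. Lond. Math. Soc. \textbf{104} (2021).

\bibitem[KS]{KS} S. V. Konyagin and W. Schlag, \emph{Lower bounds for the absolute value of random polynomials on a neighborhood of the unit circle}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem[NNS]{NNS} F. Nazarov, A. Nishry and M. Sodin, \emph{Distribution of zeroes of Rademacher Taylor series}, Ann. Fac. Sci. Toulouse Math. \textbf{25} (2016).

\bibitem[NS]{NS} F. Nazarov and M. Sodin, \emph{Fluctuations in random complex zeroes: asymptotic normality revisited}, Int. Math. Res. Not. IMRN (2011).

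\bibitem[NV]{NV} O. Nguyen and V. Vu, \emph{Roots of random functions: a framework for local universality}, Amer. J. Math. \textbf{144} (2022).

\bibitem[RV]{RV} M. Rudelson and R. Vershynin, \emph{Small ball probabilities for linear images of high-dimensional distributions}, Int. Math. Res. Not. IMRN (2015).

\bibitem[ST]{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, I. Asymptotic normality}, Israel J. Math. \textbf{144} (2004).

\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Local universality of zeroes of random polynomials}, Int. Math. Res. Not. IMRN (2015).

\bibitem[Yak]{Yak} O. Yakir, \emph{Approximately half of the roots of a random Littlewood polynomial are inside the disk}, arXiv:2011.06234.

\end{thebibliography}

\end{document}
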